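# Dirac operators on hyperbolic groups and the exponent 3/5

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Dirac operator for a hyperbolic group gives the weak-\* topology on the state space of the reduced group $C^*$-algebra as soon as it dominates a power $|g|^\beta$ of the word length with $\beta>3/5$, provided that it commutes with no non-trivial projection. The proviso is automatic for length functions and for torsion-free groups. No geodesic property is needed, and the operator need not be diagonal. The exponent is sharp: on every non-elementary hyperbolic group the length function $|g|^\beta$ gives the weak-\* topology exactly when $\beta>3/5$. The main tool is an isoperimetric inequality for the trace, obtained from Fredholm determinants and the Euler characteristic of Rips complexes.

&nbsp;

A Dirac operator $D$ for a unital $C^*$-algebra determines a seminorm $L(a)=\|[D,a]\|$, and through it Connes' metric [C1] on the state space,
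$$
\rho_L(\mu,\nu)=\sup\{|\mu(a)-\nu(a)|: L(a)\le 1\}. \tag{0.1}
$$
Rieffel [R2] built a theory of compact quantum metric spaces on the requirement that $\rho_L$ give the weak-\* topology. He pointed out there that this requirement is hard to verify for a given $D$, and he expected it to hold widely.

On a compact connected manifold it holds for a soft reason. Every self-adjoint first-order elliptic differential operator satisfies it, and the finer features of the operator play no part. In this article we prove an analogous statement for the duals of hyperbolic groups, and we find exactly how much ellipticity is needed.

Connes' first examples were the reduced group $C^*$-algebras $C_r^*(G)$, with $D$ the operator of multiplication by a length function. The weak-\* topology was obtained for $\mathbb Z^d$ by Rieffel [R3], for word lengths on hyperbolic groups by Ozawa and Rieffel [OR], and for lengths of bounded doubling by Christ and Rieffel [CR]. Klisse [Kl] recently found a word length for which it fails, and further examples are in [AK]. For hyperbolic groups the best result known to us is that of Austad [Au], which covers the length functions whose metrics are hyperbolic and weakly geodesic. The proofs in [OR] and [Au] use the fine geometry of the spheres of the length function. They do not survive a bi-Lipschitz change of the length, and they do not apply to operators that are not diagonal.

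Our main theorem (Theorem 6.1) removes these restrictions. Let $G$ be hyperbolic, with word length $|\cdot|$. If $D$ dominates $|g|^\beta$ for some $\beta>3/5$, then $\rho_L$ gives the weak-\* topology, unless a non-trivial projection commutes with $D$. (Precise definitions are in Section 1.) In particular, *every* length function that is bi-Lipschitz equivalent to a word length makes $C_r^*(G)$ a compact quantum metric space.

Our second theorem (Theorem 7.1) shows that $3/5$ is the true threshold. On every non-elementary hyperbolic group the length function $|g|^\beta$ fails for $\beta\le 3/5$. Nothing like this happens for groups of polynomial growth, where [CR] applies to every $\beta>0$.

The difficulty is that $L$ controls only a Sobolev norm of order at most $1$, whereas Haagerup's inequality [Ha] needs order greater than $3/2$ to control the operator norm. Iterated commutators close this gap [AC], but they change the seminorm. We study instead the level sets of a single element $a$. If $q$ is a smoothed spectral projection of $a$, then the unitary $e^{2\pi iq}$ differs from $1$ only at the boundary of the level set, and its Sobolev energy of order $1/2$ serves as a perimeter. Section 4 bounds the trace of $q$ by the $3/2$ power of this perimeter. Section 5 bounds the perimeter by means of $L(a)$.

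Several of our ingredients have a history. The contraction in Section 2 adapts Rips' argument [Gr, GH]. The quantity estimated in Section 4 is the determinant of de la Harpe and Skandalis [HS]. Our expression for it is modelled on the vertex-and-edge determinant formulas for trees (see [BBG]) and on Connes' treatment of free groups by Fredholm modules [C2]. The resulting inequality is a non-commutative relative of the estimates of Bourgain and Brezis [BB] for the phase of a circle-valued function. The iteration in Section 5 is De Giorgi's [DG].

Our method is specific to hyperbolic groups. It does not decide, for example, the case of word lengths on lattices of higher rank.

## 1. Recollections on Lip-norms and group algebras

Throughout, $G$ is a hyperbolic group with a fixed word length $|\cdot|$. We view $\mathbb CG\subseteq C_r^*(G)$ as acting on $\ell^2(G)$ by the left regular representation $\lambda$. We write $\tau$ for the canonical trace, which is faithful. For $f\in C_r^*(G)$ we set $\hat f(g)=\langle f\delta_e,\delta_g\rangle$, so that the matrix of $f$ is $f(x,y)=\hat f(xy^{-1})$. We put
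$$
\|f\|_2^2=\sum_g|\hat f(g)|^2,\qquad E_\beta(f)=\sum_g|g|^{2\beta}|\hat f(g)|^2,\qquad E(f)=E_{1/2}(f),
$$
and we call $E(f)$ the *energy* of $f$. Adding a scalar to $f$ does not change $E_\beta(f)$. For $\beta\ge1/2$, Hölder's inequality gives
$$
E(f)\le \big(\|f\|_2^2\big)^{\kappa}\,E_\beta(f)^{1-\kappa},\qquad\text{where } \kappa=1-\frac1{2\beta}. \tag{1.1}
$$
Let $M$ denote the operator of multiplication by $|\cdot|$ on $\ell^2(G)$.

**1.2 Definition.** Let $\mathcal K$ be a Hilbert space, and let $C_r^*(G)$ act on the first factor of $\ell^2(G)\otimes\mathcal K$. A *Dirac operator* for $G$ is a self-adjoint operator $D$ on this space such that:

1) each $\lambda_g$ preserves the domain of $D$, and $[D,\lambda_g]$ is bounded;

2) the domain of $D$ contains a unit vector of the form $\xi_0=\delta_e\otimes k$.

We say that $D$ *dominates* $|g|^\beta$ if its domain is contained in the domain of $M^\beta\otimes1$.

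Suppose that $D$ dominates $|g|^\beta$. By the closed graph theorem there is a constant $C$ such that, whenever $f\xi_0$ is in the domain of $D$,
$$
E_\beta(f)\le C\big(\|Df\xi_0\|^2+\|f\|_2^2\big). \tag{1.3}
$$

**1.4 Examples.** (a) Let $\ell$ be a length function, that is, a symmetric subadditive non-negative function on $G$ that vanishes only at $e$. Multiplication by $\ell$ is a Dirac operator, with $\mathcal K=\mathbb C$. It dominates $|g|^\beta$ if $\ell(g)\ge c|g|^\beta$ for some $c>0$. Even the length $|g|+|g|^{1/2}$ is not weakly geodesic when $G$ is infinite.

(b) Let $G$ be the fundamental group of a closed negatively curved manifold, and let $o$ be a point of the universal cover. Let $\mathcal K$ be a Clifford module for the tangent space at $o$. Let $D$ act on $\delta_g\otimes\mathcal K$ as self-adjoint Clifford multiplication by $\exp_o^{-1}(g^{-1}o)$. Since $\exp_o^{-1}$ does not increase distances, $D$ is a Dirac operator, and it dominates $|g|$. This is the discrete form of the dual Dirac operator [C2].

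(c) A bounded self-adjoint perturbation of a Dirac operator is again a Dirac operator, and it dominates the same powers of $|g|$.

Let $\mathcal A$ be the order-unit space of self-adjoint elements of $\mathbb CG$, and set $L(a)=\|[D,a]\|$. Recall [R2, Definition 5.1] that $L$ is a *Lip-norm* if it vanishes exactly on $\mathbb R1$, is lower semicontinuous, and $\{a\in\mathcal A:L(a)\le1\}$ has totally bounded image in $\mathcal A/\mathbb R1$. Lower semicontinuity always holds here, by [R2, Proposition 3.7]. By [R1, Theorem 1.8], the other two conditions hold exactly when $\rho_L$ gives the weak-\* topology.

We will need a standard estimate for functions of $a$. Let $h$ be a smooth function on $\mathbb R$ whose derivative has compact support. Write $h'(s)=\int\varphi(T)e^{iTs}\,dT$, and set $\|h'\|_A=\int|\varphi|$. This quantity is unchanged when $h$ is translated, and it is divided by $\eta$ when $h(s)$ is replaced by $h(s/\eta)$. If $h'$ is supported in a fixed bounded interval, then $\|h'\|_A$ is at most a constant times the $C^2$-norm of $h$.

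**1.5 Lemma.** *For $a\in\mathcal A$, the operators $e^{iTa}$ and $h(a)$ preserve the domain of $D$, and*
$$
\|[D,e^{iTa}]\|\le|T|\,L(a),\qquad \|[D,h(a)]\|\le\|h'\|_A\,L(a).
$$

*Proof.* The operator $a$ is bounded for the graph norm of $D$, so $e^{iTa}$ preserves the domain. The first estimate follows from
$$
[D,e^{iTa}]=i\int_0^Te^{isa}[D,a]e^{i(T-s)a}\,ds .
$$
For the second, use $h(a)=h(0)+\int\varphi(T)(iT)^{-1}(e^{iTa}-1)\,dT$. On each vector of the domain this integral converges in the graph norm. ∎

## 2. Complexes along paths

We give $G$ the right-invariant metric $d(x,y)=|xy^{-1}|$, with Gromov product
$$
(x|y)_p=\tfrac12\big(d(p,x)+d(p,y)-d(x,y)\big).
$$
Note that $(x|y)_p$ is a $1$-Lipschitz function of $p$. Hyperbolicity means that there is a $\delta\ge0$ such that, for all points,
$$
(x|z)_p\ge\min\{(x|y)_p,(y|z)_p\}-\delta. \tag{2.1}
$$
Equivalently,
$$
d(x,z)+d(y,p)\le\max\{d(x,y)+d(z,p),\ d(y,z)+d(x,p)\}+2\delta. \tag{2.2}
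$$

Fix an integer $r\ge\max\{1,2\delta\}$, and set $N=36$ and $R=2r+N\delta$. By a *simplex* we mean a non-empty subset of $G$ of diameter at most $2r$. For $x\ne y$, let $K(x,y)$ be the set of simplices $\sigma$ such that $(x|y)_p\le R$ for every $p\in\sigma$. Let $K(x,x)$ be empty. Then $K(x,y)=K(y,x)$, and the construction commutes with right translations. In Sections 2 to 4, $C$ denotes constants that depend only on $G$ and its word length.

**2.3 Lemma.** *For $x\neq y$, there are at most $C\,d(x,y)$ points $p$ with $(x|y)_p\le R$.*

*Proof.* Given such a $p$, choose $m$ on a fixed geodesic from $x$ to $y$ with $d(x,m)$ within $1$ of $(y|p)_x$. Then both $d(p,x)+d(m,y)$ and $d(p,y)+d(m,x)$ are at most $d(x,y)+(x|y)_p+1$. By (2.2), $d(p,m)\le R+2\delta+1$. So $p$ lies in one of $d(x,y)+1$ balls of fixed radius. ∎

**2.4 Proposition.** *Let $x_0,\dots,x_m$ be points of $G$, not all equal, with $m\le N$. Let $Z=\bigcup_{i=1}^m K(x_{i-1},x_i)$. Then*
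$$
\sum_{\sigma\in Z}(-1)^{\#\sigma-1}=1 .
$$

*Proof.* We may assume that consecutive points are distinct. Then $Z$ is a finite simplicial complex, and $x_0$ is one of its vertices. Order the vertices so that their distance from $x_0$ is non-decreasing. Let $Z_p$ be the set of simplices of $Z$ whose last vertex is $p$. The set $Z_{x_0}$ contributes $1$ to the sum. We show that every other $Z_p$ contributes $0$.

Choose $p'$ on a geodesic from $p$ to $x_0$ with $d(p,p')=\min\{r,d(p,x_0)\}$. It suffices to show that $\sigma\cup\{p'\}\in Z$ for every $\sigma\in Z_p$. For then $p'$ precedes $p$, and adding or deleting $p'$ is an involution of $Z_p$ that reverses the signs.

Let $z\in\sigma$. If $p'=x_0$, then $d(z,p')\le d(p,x_0)\le r$. Otherwise $d(p,p')=r$, and (2.2) gives
$$
d(z,p')+d(p,x_0)\le\max\{d(z,p)+d(p',x_0),\ d(z,x_0)+r\}+2\delta\le d(p,x_0)+r+2\delta .
$$
In both cases $d(z,p')\le2r$. So $\sigma\cup\{p'\}$ is a simplex.

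If $(x_{j-1}|x_j)_{p'}\le N\delta$ for some $j$, it follows that $\sigma\cup\{p'\}\in K(x_{j-1},x_j)$.

Suppose instead that $(x_{j-1}|x_j)_{p'}>N\delta$ for all $j$. Repeated use of (2.1) gives $(x_0|x_j)_{p'}>\delta$ for $1\le j\le m$. This also holds for $j=0$, since $d(x_0,p')\ge(x_0|x_1)_{p'}$. In particular $p'\ne x_0$, so that $d(p,p')=r$. Since $(p|x_0)_{p'}=0$, inequality (2.1) forces $(p|x_j)_{p'}\le\delta$. That is,
$$
d(p',x_j)\le d(p,x_j)-r+2\delta\le d(p,x_j)\qquad(0\le j\le m).
$$
Choose $i$ with $\sigma\in K(x_{i-1},x_i)$. Then $(x_{i-1}|x_i)_{p'}\le(x_{i-1}|x_i)_p\le R$, and so $\sigma\cup\{p'\}\in K(x_{i-1},x_i)$. ∎

## 3. Cutting an operator near a simplex

Let $\mathcal B\subseteq C_r^*(G)$ be the Banach $*$-algebra of those $f$ for which $\sum_g(1+|g|)\,|\hat f(g)|$ is finite. For $f\in\mathcal B$ and a simplex $\sigma$, define a matrix $A_\sigma f$ by
$$
(A_\sigma f)(x,y)=\begin{cases}f(x,y)&\text{if }\sigma\in K(x,y),\\ 0&\text{otherwise,}\end{cases}
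$$
and set $B_\sigma f=f-A_\sigma f$. Thus $B_\sigma$ deletes the matrix entries whose geodesics pass near $\sigma$. Both maps commute with taking adjoints, and $A_\sigma1=0$.

Let $\mathcal S$ be the finite set of simplices that contain $e$. Let $\sigma\in\mathcal S$ and $g\ne e$. If $\sigma\in K(gy,y)$, then $(g|e)_{y^{-1}}=(gy|y)_e\le R$. By Lemma 2.3 this happens for at most $C|g|$ points $y$. So $A_\sigma\lambda_g$ is a partial isometry of rank at most $C|g|$. It follows that $A_\sigma$ is a bounded map from $\mathcal B$ into the trace class, and that
$$
\|A_\sigma f\|^2\le\|A_\sigma f\|_{HS}^2\le C\,E(f). \tag{3.1}
$$

For $\sigma\in\mathcal S$ set $w_\sigma=(-1)^{\#\sigma-1}/\#\sigma$. We write $\operatorname{Tr}$ for the usual trace of operators on $\ell^2(G)$. The next proposition recovers $\tau$ from $\operatorname{Tr}$. It will be important that the last factor $f$ is not cut.

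**3.2 Proposition.** *Let $f_1,\dots,f_m,f\in\mathcal B$, with $1\le m\le N$. Then*
$$
\sum_{\sigma\in\mathcal S}w_\sigma\operatorname{Tr}\Big(\big(f_1\cdots f_m-(B_\sigma f_1)\cdots(B_\sigma f_m)\big)f\Big)=\tau(f_1\cdots f_mf)-\tau(f_1)\cdots\tau(f_m)\,\tau(f).
$$

*Proof.* When the difference on the left is expanded, every term contains a factor $A_\sigma f_i$. So both sides are bounded multilinear forms on $\mathcal B$, and we may take $f_i=\lambda_{g_i}$ and $f=\lambda_g$. Both sides vanish if $g_1\cdots g_mg\ne e$. They also vanish if every $g_i$ is $e$. In the remaining case the right side is $1$.

In that case set $x_0=e$ and $x_i=g_i^{-1}x_{i-1}$, and let $Z$ be the complex of Proposition 2.4. The diagonal entry at $y$ of the operator inside the trace is $1$ if $\sigma\in K(x_{i-1}y,x_iy)$ for some $i$, that is, if $\sigma y^{-1}\in Z$. Otherwise it is $0$. The map $(\sigma,y)\mapsto(\sigma y^{-1},y^{-1})$ is a bijection from the pairs with $\sigma\in\mathcal S$ and $\sigma y^{-1}\in Z$ onto the pairs consisting of a simplex of $Z$ and one of its vertices. Hence the left side is $\sum_{\sigma\in Z}(-1)^{\#\sigma-1}=1$. ∎

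## 4. An isoperimetric inequality

The following theorem does not involve a Dirac operator. Its point is that the energies of the intermediate unitaries $u_\theta$ enter only to a high power. The main term involves only the last unitary, whose energy can be far smaller than theirs.

**4.1 Theorem.** *There are constants $\varepsilon_0>0$ and $C$ with the following property. Let $q\in\mathcal A$ with $\|q\|\le2$, and set $u_\theta=e^{i\theta q}$ and $u_\theta'=iqu_\theta$. Suppose that $\varepsilon\le\varepsilon_0$, and that for all $\theta\in[0,2\pi]$*
$$
E(u_\theta)\le\varepsilon,\qquad E(u_\theta')\le\varepsilon,\qquad|\tau(u_\theta)-1|\le\tfrac12 .
$$
*Then*
$$
|\tau(q)|\le C\big(E(u_{2\pi})^{3/2}+|\tau(u_{2\pi})-1|+\varepsilon^9\big).
$$

*Proof.* The path $\theta\mapsto u_\theta$ is smooth in $\mathcal B$. We drop the subscript $\theta$, and for $\sigma\in\mathcal S$ we set
$$
X=A_\sigma u,\qquad U=B_\sigma u=u-X,\qquad Y=Xu^*=1-Uu^* .
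$$
By (3.1) we can choose $\varepsilon_0\le1$ so that $X$ and $A_\sigma u'$ have Hilbert–Schmidt norm at most $1/2$. Then $U$ is invertible and $\|U^{-1}\|\le2$. Its derivative is $U'=B_\sigma u'$, and $\|U'\|\le3$. The operator $Y$ is a smooth function of $\theta$ for the trace norm. Define
$$
\Phi_\sigma(\theta)=\sum_{k\ge1}\frac1k\operatorname{Tr}(Y^k),\qquad\Phi=\sum_{\sigma\in\mathcal S}w_\sigma\Phi_\sigma .
$$
Thus $\Phi_\sigma$ is a branch of $-\log\det(Uu^*)$, and $\Phi(0)=0$. We estimate $\Phi(2\pi)$ in two ways.

We first differentiate. Since $(1-Y)^{-1}=uU^{-1}$ and $Y'=-U'u^*+Uu^*u'u^*$, we have
$$
\Phi_\sigma'=\operatorname{Tr}\big((1-Y)^{-1}Y'\big)=\operatorname{Tr}\big(u^*u'-U^{-1}U'\big).
$$
Set $\Omega=1-U^*U=u^*X+X^*u-X^*X$. Then $\|\Omega\|_{HS}\le C\varepsilon^{1/2}$, and
$$
U^{-1}=\sum_{j=0}^{17}\Omega^jU^*+\Omega^{18}U^{-1}.
$$
Consider the non-commutative polynomial
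$$
P(x,y,z)=\sum_{j=0}^{17}(1-yx)^j\,yz,
$$
which has degree $36$ and no constant term. We have $P(u,u^*,u')=u^*u'$, and $|\operatorname{Tr}(\Omega^{18}U^{-1}U')|\le C\varepsilon^9$. Therefore
$$
\Phi_\sigma'=\operatorname{Tr}\big(P(u,u^*,u')-P(B_\sigma u,B_\sigma u^*,B_\sigma u')\big)+O(\varepsilon^9).
$$
Apply Proposition 3.2, with $f=1$, to each monomial of $P$. Writing $\zeta=\tau(u)$, we obtain
$$
\Phi'=\tau(u^*u')-P(\zeta,\bar\zeta,\zeta')+O(\varepsilon^9)=i\tau(q)-\big(1-(1-|\zeta|^2)^{18}\big)\frac{\zeta'}{\zeta}+O(\varepsilon^9).
$$
Now $0\le1-|\zeta|^2=\sum_{g\ne e}|\hat u(g)|^2\le\varepsilon$, while $|\zeta'|\le2$ and $|\zeta-1|\le1/2$. Integration gives
$$
\Phi(2\pi)=2\pi i\,\tau(q)-\log\tau(u_{2\pi})+O(\varepsilon^9), \tag{4.2}
$$
with the principal branch of the logarithm.

We now take $\theta=2\pi$ and estimate the imaginary part of $\Phi$ from its series. By (3.1) we have $\|Y\|_{HS}\le CE(u)^{1/2}$, and also $\|Y\|_{HS}\le1/2$. So the terms with $k\ge3$ contribute $O(E(u)^{3/2})$. Each entry of $X$ is either $0$ or the corresponding entry of $u$, so
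$$
\operatorname{Tr}Y=\operatorname{Tr}(Xu^*)=\|X\|_{HS}^2,
$$
which is real.

For the term $k=2$, apply Proposition 3.2 with $(f_1,f_2,f_3)=(u,u^*,u)$ and $f=u^*$. The right side is $1-|\zeta|^4$, which is real. Since $U=(1-Y)u$, the operator inside the trace on the left is
$$
1-(1-Y)(1-Y^*)(1-Y)=2Y+Y^*-YY^*-Y^*Y-Y^2+YY^*Y .
$$
The first four terms on the right have real trace. Consequently
$$
\operatorname{Im}\sum_\sigma w_\sigma\operatorname{Tr}(Y^2)=\operatorname{Im}\sum_\sigma w_\sigma\operatorname{Tr}(YY^*Y)=O(E(u)^{3/2}).
$$
Thus $|\operatorname{Im}\Phi(2\pi)|\le CE(u_{2\pi})^{3/2}$. Taking imaginary parts in (4.2) completes the proof. ∎

## 5. The distribution of a Lipschitz element

In this section $D$ is a Dirac operator that dominates $|g|^\beta$ for some $\beta>3/5$. We may assume that $\beta\le1$. Constants may now depend on $D$ and $\beta$. With $\kappa$ as in (1.1), we set
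$$
c=\tfrac32\big(\tfrac12+\kappa\big)-1 .
$$
The condition $3/5<\beta\le1$ says exactly that $1/6<\kappa\le1/2$, that is, that $0<c\le1/2$.

For $a\in\mathcal A$ let $\mu_a$ denote the spectral distribution of $a$ with respect to $\tau$.

**5.1 Proposition.** *Let $a\in\mathcal A$, let $\Lambda\ge\max\{1,L(a)\}$, and let $t=\mu_a([0,\infty))$. Then*
$$
\mu_a([3,\infty))\le C\Lambda^{18}\,t^{1+c}.
$$

*Proof.* We may assume that $t>0$. Since $1+c\le3/2\le9\kappa$, we have $\Lambda^{18}t^{1+c}\ge(\Lambda^2t^\kappa)^9$. So we may also assume that $\Lambda^2t^\kappa$ is less than any fixed positive constant. In particular $t$ is small.

Fix a smooth function $\chi:\mathbb R\to[0,1]$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Set $\eta=\sqrt t$ and $\xi=\chi(a)\xi_0$. Then $\|\xi\|\le\eta$, and Lemma 1.5 gives $\|D\xi\|\le C\Lambda$. For $\alpha\in[1,2]$, to be chosen later, put
$$
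q=\chi\big((a-\alpha)/\eta\big),\qquad u_\theta=e^{i\theta q}.
$$
Then $\mu_a([3,\infty))\le\tau(q)$.

We begin with the estimates that hold for all $\alpha$ and all $\theta\in[0,2\pi]$. Let $f$ be either $u_\theta-1$ or $u_\theta'$. Then $f=h((a-\alpha)/\eta)$, where $h$ is $e^{i\theta\chi}-1$ or $i\chi e^{i\theta\chi}$. Here $|h|\le2$ and $\|h'\|_A\le C$, and $h$ vanishes on $(-\infty,0]$. Hence $f=f\chi(a)$, so that $f\xi_0=f\xi$. It follows that $\|f\|_2^2\le4t$, and by Lemma 1.5
$$
\|Df\xi_0\|\le2\|D\xi\|+C\Lambda\eta^{-1}\|\xi\|\le C\Lambda .
$$
From (1.3) and (1.1) we obtain
$$
E(u_\theta)\le C\Lambda^2t^\kappa,\qquad E(u'_\theta)\le C\Lambda^2t^\kappa. \tag{5.2}
$$
Also $|\tau(u_\theta)-1|\le2t\le1/4$.

For $\theta=2\pi$ we can do better by choosing $\alpha$ well. The function $h=e^{2\pi i\chi}-1$ is supported in $[0,1]$. Write $h(s)=\int\varphi(T)e^{iTs}\,dT$, where $\varphi$ is a Schwartz function. Then
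$$
Dh\big((a-\alpha)/\eta\big)\xi=\int\varphi(T)\,e^{-iT\alpha/\eta}\,De^{iTa/\eta}\xi\;dT .
$$
By Lemma 1.5,
$$
\|De^{iTa/\eta}\xi\|\le\|D\xi\|+|T|\Lambda\eta^{-1}\|\xi\|\le C\Lambda(1+|T|).
$$
Plancherel's theorem in the variable $\alpha/\eta$ therefore gives
$$
\int_1^2\|D(u_{2\pi}-1)\xi_0\|^2\,d\alpha\le2\pi\eta\int|\varphi(T)|^2\,\|De^{iTa/\eta}\xi\|^2\,dT\le C\Lambda^2\eta .
$$
We also have $\int_1^2\mu_a([\alpha,\alpha+\eta])\,d\alpha\le\eta t$. So we can choose $\alpha$ such that
$$
\|D(u_{2\pi}-1)\xi_0\|^2\le C\Lambda^2\eta\qquad\text{and}\qquad\mu_a([\alpha,\alpha+\eta])\le3\eta t .
$$
The second inequality gives $\|u_{2\pi}-1\|_2^2\le12\eta t$ and $|\tau(u_{2\pi})-1|\le6\eta t$. Using (1.3) and (1.1) again, we find that
$$
E(u_{2\pi})\le C(\eta t)^\kappa(\Lambda^2\eta)^{1-\kappa}\le C\Lambda^2t^{1/2+\kappa}. \tag{5.3}
$$

The element $q$ need not lie in $\mathcal A$, so we must approximate it before using Theorem 4.1. Approximate the function $s\mapsto\chi((s-\alpha)/\eta)$ by real polynomials $p_n$, in the $C^2$-norm on a compact interval whose interior contains the spectrum of $a$. Let $q_n=p_n(a)\in\mathcal A$. The differences $e^{i\theta q_n}-u_\theta$ and $iq_ne^{i\theta q_n}-u_\theta'$ have the form $h_n(a)$. After multiplication by a fixed cutoff, the functions $h_n$ tend to $0$ in $C^2$, uniformly in $\theta$. Lemma 1.5, applied to the Dirac operator $M$, gives
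$$
E(h_n(a))\le\|[M,h_n(a)]\|^2\to0 ,
$$
and of course $\|h_n(a)\|\to0$. By (5.2), Theorem 4.1 thus applies to $q_n$ for large $n$, with $\varepsilon=C\Lambda^2t^\kappa$. Passing to the limit and using (5.3), we obtain
$$
\tau(q)\le C\big(\Lambda^3t^{1+c}+t^{3/2}+\Lambda^{18}t^{9\kappa}\big)\le C\Lambda^{18}t^{1+c}.\qquad ∎
$$

Because the exponent $1+c$ exceeds $1$, we can iterate.

**5.4 Theorem.** *There are constants $C$ and $\gamma$ such that for all $a\in\mathcal A$ and all $s\in(0,1]$*
$$
\|a\|\le s\,L(a)+Cs^{-\gamma}\|a\|_2 .
$$

*Proof.* By homogeneity it suffices to show that $\|a\|\le s+Cs^{-\gamma}\|a\|_2$ when $L(a)\le1$. Replacing $a$ by $-a$ if necessary, we may assume that $\|a\|$ is in the spectrum of $a$. For $x>0$ set $m(x)=\mu_a([\|a\|-x,\infty))$. This is positive, because $\tau$ is faithful.

For $0<\Delta\le1$, apply Proposition 5.1 to $(3/\Delta)(a-\|a\|+x+\Delta)$. We obtain
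$$
m(x)\le C\Delta^{-18}\,m(x+\Delta)^{1+c}.
$$
So the numbers $y_j=m\big(s(1+2^{-j})/2\big)$ satisfy
$$
y_{j+1}\le C_1s^{-18}\,2^{18j}\,y_j^{1+c}
$$
for a constant $C_1$. If we had $C_1s^{-18}y_0^{\,c}\le2^{-18/c}$, induction would give $y_j\le2^{-18j/c}y_0$ for all $j$. This is impossible, since $y_j\ge m(s/2)>0$. Hence $m(s)=y_0\ge C^{-1}s^{18/c}$.

If $\|a\|>s$, then $(\|a\|-s)^2\,m(s)\le\|a\|_2^2$. The desired inequality follows, with $\gamma=9/c$. ∎

## 6. The weak-\* topology

We say that a bounded operator *commutes* with $D$ if it preserves the domain of $D$ and commutes with $D$ there. We can now prove our main theorem.

**6.1 Theorem.** *Let $G$ be a hyperbolic group, and let $D$ be a Dirac operator for $G$ that dominates $|g|^\beta$ for some $\beta>3/5$. Then the set*
$$
\mathcal L=\{a\in\mathcal A: L(a)\le1,\ \|a\|_2\le1\}
$$
*is totally bounded for the operator norm. If no projection of $C_r^*(G)$ other than $0$ and $1$ commutes with $D$, then $L$ is a Lip-norm, and so $\rho_L$ gives the weak-\* topology on the state space of $C_r^*(G)$.*

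*Proof.* By Theorem 5.4 the set $\mathcal L$ is bounded in norm. Since $\|Da\xi_0\|\le L(a)+\|a\|\,\|D\xi_0\|$, inequality (1.3) shows that $E_\beta$ is bounded on $\mathcal L$. Balls in $G$ are finite, so $\mathcal L$ is totally bounded for $\|\cdot\|_2$. For $a,b\in\mathcal L$, Theorem 5.4 gives
$$
\|a-b\|\le2s+Cs^{-\gamma}\|a-b\|_2
$$
for every $s\in(0,1]$. Thus $\mathcal L$ is totally bounded for the operator norm.

For the second assertion it now suffices to find a constant $C$ such that $\|a-\tau(a)\|_2\le CL(a)$ for all $a\in\mathcal A$. If there is none, we can find $a_n\in\mathcal A$ with $\tau(a_n)=0$, $\|a_n\|_2=1$ and $L(a_n)\to0$. By the first part we may assume that $a_n$ converges in norm to some $a\in C_r^*(G)$. This $a$ is not a scalar. It commutes with $D$, because $D$ is closed.

For every real polynomial $p$, the Leibniz rule gives $L(p(a_n))\to0$. So Theorem 5.4, with $s=1$, gives $\|p(a)\|\le C\|p(a)\|_2$, where $C$ does not depend on $p$. This inequality extends to all real continuous functions of $a$. It implies that every point of the spectrum of $a$ has mass at least $C^{-2}$ for the distribution of $a$. Thus the spectrum is finite, and it has at least two points. The spectral projections of $a$ are then polynomials in $a$, so they lie in $C_r^*(G)$ and commute with $D$. This contradicts the hypothesis. ∎

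**6.2 Corollary.** *Let $\ell$ be a length function on a hyperbolic group such that $\ell(g)/|g|^\beta$ is bounded away from $0$ for some $\beta>3/5$. Then multiplication by $\ell$ defines a Lip-norm. In particular, this holds for every length function that is bi-Lipschitz equivalent to a word length.*

*Proof.* The kernel of $D$ is $\mathbb C\delta_e$. So an element of $C_r^*(G)$ that commutes with $D$ carries $\delta_e$ to a multiple of itself, and hence is a scalar. ∎

**6.3 Corollary.** *For a torsion-free hyperbolic group, every Dirac operator that dominates $|g|^\beta$ for some $\beta>3/5$ defines a Lip-norm. This applies in particular to the operators of Example 1.4(b) and to all their bounded self-adjoint perturbations.*

*Proof.* By the theorem of Puschnigg [Pu] and of Mineyev and Yu [MY], the reduced $C^*$-algebra of a torsion-free hyperbolic group has no projections other than $0$ and $1$. ∎

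We remark that the hypothesis on projections cannot be omitted when $G$ has torsion. Indeed, $\mathcal A$ then contains a non-trivial projection $p$, and $pDp+(1-p)D(1-p)$ is a bounded perturbation of $D$ that commutes with $p$.

## 7. The exponent cannot be lowered

For $0<\beta\le1$ the function $|g|^\beta$ is a length function. We denote its seminorm by $L_\beta$.

**7.1 Theorem.** *Let $G$ be a non-elementary hyperbolic group with any word length, and let $0<\beta\le1$. Then $L_\beta$ is a Lip-norm if and only if $\beta>3/5$. For $\beta<3/5$ the state space has infinite diameter.*

One direction is Corollary 6.2. For the other, we take elements that are extremal for Haagerup's inequality, and we conjugate them by a long word. This moves them to where the length $|g|^\beta$ varies slowly.

We use two standard facts [Gr, GH]. A non-elementary hyperbolic group contains a quasi-isometrically embedded free group of rank $3$. And a quasi-geodesic stays within bounded distance of any geodesic with the same endpoints, the bound depending only on $\delta$ and the quasi-geodesic constants.

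Let $v_1,v_2,w$ freely generate such a subgroup, and let $F=\langle v_1,v_2\rangle$. In the tree of $\langle v_1,v_2,w\rangle$, the path from a power of $w$ to an element of $F$ passes through $e$. So there is a constant $C_0$ such that
$$
(w^k|x)_e\le C_0\qquad\text{for all }k\ge1\text{ and all }x\in F. \tag{7.2}
$$

**7.3 Lemma.** *For each $n\geq 1$ there is a self-adjoint $b_n\in\mathbb CF$ with non-negative coefficients, supported on reduced words in $v_1,v_2$ of length between $1$ and $n$, such that $\|b_n\|=1$ and $\|b_n\|_2\le Cn^{-3/2}$.*

*Proof.* Let $S_k$ be the sum of the $4\cdot3^{k-1}$ reduced words of length $k$. We have $S_1^2=S_2+4$, and $S_1S_k=S_{k+1}+3S_{k-1}$ for $k\ge2$. Hence $S_k=P_k(S_1)$ for a polynomial $P_k$, and induction gives
$$
P_k(2\sqrt3)=\tfrac23(k+2)\,3^{k/2}.
$$
By Kesten's theorem [Ke], $2\sqrt3$ lies in the spectrum of $S_1$. So $b=\sum_{k=1}^nk\,3^{-k/2}S_k$ satisfies
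$$
\|b\|\ge\tfrac23\sum_{k=1}^nk(k+2)\ge\tfrac29n^3,\qquad\|b\|_2^2=\tfrac43\sum_{k=1}^nk^2\le\tfrac43n^3 .
$$
Take $b_n=b/\|b\|$. ∎

*Proof of Theorem 7.1.* Let $n$ be large, and let $g=w^k$ with $k=\lceil n^{5/2}\rceil$. Then $|g|$ is comparable to $n^{5/2}$. Set $a_n=\lambda_gb_n\lambda_g^*$. We will show that
$$
L_\beta(a_n)\le C\big(n\,|g|^{\beta-1}+|g|^\beta\,\|b_n\|_2\big)\le Cn^{(5\beta-3)/2}. \tag{7.4}
$$

We have $L_\beta(a_n)=\|[\psi,b_n]\|$, where $\psi$ is multiplication by $x\mapsto|gx|^\beta$. This commutator is a direct sum over the cosets of $F$, and we estimate it on one coset $Fz^{-1}$. Since $|gxz^{-1}|=d(gx,z)$, its matrix there, indexed by $x,y\in F$, is
$$
\big(d(gx,z)^\beta-d(gy,z)^\beta\big)\,\hat b_n(xy^{-1}). \tag{7.5}
$$
The entries vanish unless $d(x,y)\le Cn$.

Call $x\in F$ *exceptional* if $(gx|z)_x>C_0+\delta$. By (7.2) and right invariance, $(gx|y)_x\le C_0$ for all $x,y\in F$. So if $x$ is exceptional, (2.1) gives $(z|y)_x\le C_0+\delta$. If both $x$ and $y$ are exceptional, it follows that
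$$
d(x,y)=(z|y)_x+(z|x)_y\le2C_0+2\delta .
$$
Hence the number of exceptional points is bounded independently of $z$ and $n$.

If $x$ is not exceptional, then $d(gx,z)=|g|+d(x,z)-2(gx|z)_x$ is within a constant of $|g|+d(x,z)$. So if neither $x$ nor $y$ is exceptional and $d(x,y)\le Cn$, the numbers $d(gx,z)$ and $d(gy,z)$ are at least $|g|/2$ and differ by at most $Cn$. By the mean value theorem, the entry (7.5) then has modulus at most $Cn|g|^{\beta-1}\hat b_n(xy^{-1})$. Since $b_n$ has non-negative coefficients and norm $1$, these entries form a matrix of norm at most $Cn|g|^{\beta-1}$.

The remaining entries lie in a bounded number of rows and columns. For them we use
$$
|d(gx,z)^\beta-d(gy,z)^\beta|\le d(gx,gy)^\beta\le(2|g|+Cn)^\beta\le C|g|^\beta .
$$
Each such row or column thus has $\ell^2$-norm at most $C|g|^\beta\|b_n\|_2$. This proves (7.4).

Now $\tau(a_n)=0$ and $\|a_n\|=1$, while $\|a_n\|_2\to0$. Since $\tau$ is faithful, $\{a_n\}$ has no norm-convergent subsequence. Since $\tau(a_n)=0$, its image in $\mathcal A/\mathbb R1$ is not totally bounded either. If $\beta\le3/5$, then $L_\beta(a_n)$ is bounded by (7.4), so $L_\beta$ is not a Lip-norm.

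If $\beta<3/5$, then $L_\beta(a_n)\to0$. Choose states $\mu_n$ with $|\mu_n(a_n)|=1$. Then (0.1) gives $\rho_{L_\beta}(\mu_n,\tau)\to\infty$. ∎

The $3$ in the exponent $3/5$ has the same source in both theorems. The elements $b_n$ have width $n$ and squared $\ell^2$-norm of order $n^{-3}$, and Theorem 4.1 is the isoperimetric inequality of a $3$-dimensional space. This is so for every non-elementary hyperbolic group, whatever the dimension of its boundary.

Proposition 2.4 has no analogue in the presence of flats, since there a thickened triangle can surround a hole. So we are left with:

**7.6 Question.** For a product of hyperbolic groups, or a cocompact lattice of higher rank, is there a $\beta<1$ such that every length function dominating $|g|^\beta$ defines a Lip-norm?

## References

[AC] Antonescu, C. and Christensen, E., *Metrics on group $C^*$-algebras and a non-commutative Arzelà–Ascoli theorem*, J. Funct. Anal. **214** (2004), 247–259.

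[Au] Austad, A., *Compact quantum metric spaces from weakly geodesic length functions on hyperbolic groups*, arXiv:2608.28303.

[AK] Austad, A. and Kyed, D., *Length functions and quantum metrics on group algebras*, arXiv:2611.18178.

[BBG] Banks, J., Breuer, J., Garza-Vargas, J., Seelig, E. and Simon, B., *A useful formula for periodic Jacobi matrices on trees*, Proc. Natl. Acad. Sci. USA **121** (2024).

[BB] Bourgain, J. and Brezis, H., *On the equation $\operatorname{div}Y=f$ and application to control of phases*, J. Amer. Math. Soc. **16** (2003), 393–426.

[CR] Christ, M. and Rieffel, M. A., *Nilpotent group $C^*$-algebras as compact quantum metric spaces*, Canad. Math. Bull. **60** (2017), 77–94.

[C1] Connes, A., *Compact metric spaces, Fredholm modules, and hyperfiniteness*, Ergodic Theory Dynam. Systems **9** (1989), 207–220.

[C2] Connes, A., *Noncommutative Geometry*, Academic Press, San Diego, 1994.

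[DG] De Giorgi, E., *Sulla differenziabilità e l'analiticità delle estremali degli integrali multipli regolari*, Mem. Accad. Sci. Torino (3) **3** (1957), 25–43.

[GH] Ghys, É. and de la Harpe, P. (eds.), *Sur les groupes hyperboliques d'après Mikhael Gromov*, Progr. Math. **83**, Birkhäuser, Boston, 1990.

[Gr] Gromov, M., *Hyperbolic groups*, Essays in Group Theory, Springer, New York, 1987, 75–263.

[Ha] Haagerup, U., *An example of a non nuclear $C^*$-algebra, which has the metric approximation property*, Invent. Math. **50** (1979), 279–293.

[HS] de la Harpe, P. and Skandalis, G., *Déterminant associé à une trace sur une algèbre de Banach*, Ann. Inst. Fourier **34** (1984), 241–260.

[Ke] Kesten, H., *Symmetric random walks on groups*, Trans. Amer. Math. Soc. **92** (1959), 336–354.

[Kl] Klisse, M., *Word-length spectral triples of $(\mathbb Z/2\mathbb Z)\wr\mathbb F_d$ are not metric*, arXiv:2608.12080.

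[MY] Mineyev, I. and Yu, G., *The Baum–Connes conjecture for hyperbolic groups*, Invent. Math. **149** (2002), 97–122.

[OR] Ozawa, N. and Rieffel, M. A., *Hyperbolic group $C^*$-algebras and free-product $C^*$-algebras as compact quantum metric spaces*, Canad. J. Math. **57** (2005), 1056–1079.

[Pu] Puschnigg, M., *The Kadison–Kaplansky conjecture for word-hyperbolic groups*, Invent. Math. **149** (2002), 153–194.

[R1] Rieffel, M. A., *Metrics on states from actions of compact groups*, Doc. Math. **3** (1998), 215–229.

[R2] Rieffel, M. A., *Metrics on state spaces*, Doc. Math. **4** (1999), 559–600.

[R3] Rieffel, M. A., *Group $C^*$-algebras as compact quantum metric spaces*, Doc. Math. **7** (2002), 605–651.
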